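\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{\bf Alternating elements for general tridiagonal pairs,\\
and their common eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger described how the alternating elements of $U^+_q$ act on the underlying vector space $V$ of a tridiagonal pair of $q$-Serre type. He asked for analogous results about general tridiagonal pairs. He also conjectured that, for the pairs coming from certain distance-regular graphs, the common eigenspaces of each kind of alternating element have dimension one. We construct alternating elements for every sharp tridiagonal pair, with no restriction on the field or the eigenvalues. We give their actions on the six decompositions of $V$. We show that they form commuting families, which generate maximal commutative subalgebras of $\End(V)$ and have one-dimensional common eigenspaces. This proves the conjecture, and gives two distinguished orthonormal bases for every irreducible module of the subconstituent algebra of any $Q$-polynomial distance-regular graph. For $q$-Serre type over an algebraically closed field of characteristic zero, we find all the eigenvalues of the alternating elements, and show that a common eigenbasis exists if and only if the Drinfeld polynomial has no repeated root.
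\end{abstract}

\section{Introduction}

This paper is built around the following fact. Take a tridiagonal pair (or TD pair) $A,A^*$ on a vector space $V$ over an algebraically closed field. Consider all the linear maps $W,W^*$ such that
\begin{equation}\label{eq:pencil}
[A+sA^*,\;W+sW^*]=0,
\end{equation}
where $s$ is an indeterminate. Then the maps $W$ that occur commute with one another, and there are so many of them that each of their common eigenspaces has dimension one.

To explain where \eqref{eq:pencil} comes from, we recall the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. In \cite{alt} Terwilliger found four commuting families in $U^+_q$,
\begin{equation}\label{eq:four}
\{W_{-k}\}_{k\in\N},\quad \{W_{k+1}\}_{k\in\N},\quad
\{G_{k+1}\}_{k\in\N},\quad \{\tilde G_{k+1}\}_{k\in\N},
\end{equation}
whose members he called alternating. They are modeled on elements that Baseilhac, Koizumi and Shigechi attached to the $q$-Onsager algebra \cite{BK,BS}. If $A,A^*$ has $q$-Serre type, then $U^+_q$ acts on $V$ and the pair $W_{-k},W_{k+1}$ satisfies \eqref{eq:pencil}.

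The following is known about this action. In \cite[Theorems 9.8, 9.9]{Ter} Terwilliger showed that each alternating element is block diagonal, bidiagonal or tridiagonal on six decompositions of $V$. For Leonard pairs he found the action explicitly \cite[Section 10]{Ter}. For a class of formally self-dual distance-regular graphs he showed that each family \eqref{eq:four} has a common eigenbasis \cite[Theorems 11.6, 11.7]{Ter}, and he conjectured that the common eigenspaces have dimension one \cite[Conjecture 12.2]{Ter}. He asked how these eigenspaces relate to tensor products of evaluation modules, and for analogous results about general TD pairs \cite[Problems 12.3, 12.4]{Ter}. Recently Lee \cite{Lee} obtained a $q=1$ analog of the results on the six decompositions, using the Onsager Lie algebra in characteristic zero.

Both \cite{Ter} and \cite{Lee} start from an algebra in which the commuting families are already known. We work directly on $V$, and so we can treat all sharp TD pairs at once. This includes the $q$-Racah, Racah and Bannai/Ito types, $q$ a root of unity, and positive characteristic. We extend each solution of \eqref{eq:pencil} to what we call an alternating quadruple. Our main results are as follows.
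\begin{enumerate}
\item[(i)] We describe how the alternating quadruples act on the six decompositions, and we construct all of these quadruples by a recursion (Theorems \ref{thm:action}, \ref{thm:span}).
\item[(ii)] We show that they give commuting families. Under an explicit nonvanishing condition, which always holds for the maps $W$ and for the maps $W^*$, such a family generates a maximal commutative subalgebra and has one-dimensional common eigenspaces (Theorems \ref{thm:comm}, \ref{thm:main}).
\item[(iii)] For $q$-Serre type, these conclusions hold for all four families \eqref{eq:four} (Theorem \ref{thm:serre}). Over an algebraically closed field of characteristic zero, we extend the eigenvalue formulas of \cite[Section 10]{Ter} from Leonard pairs to every shape, and we determine when a common eigenbasis exists (Theorems \ref{thm:spec}, \ref{thm:diag}).
\item[(iv)] We extend \cite[Theorem 11.6]{Ter} to all $Q$-polynomial distance-regular graphs, and we prove \cite[Conjecture 12.2]{Ter} (Theorems \ref{thm:drg}, \ref{thm:conj}).
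\end{enumerate}

Several ideas are borrowed. The definition of an alternating quadruple, and the commutation relations that we prove, are abstracted from the relations in \cite{BS,alt}. Our commuting families are analogs of the conserved quantities in \cite{BK}, and their first members are the algebraic Heun operators of \cite{GVZ}. The induction that proves Theorem \ref{thm:comm} follows the Lenard--Magri scheme \cite{Magri}. Results like Theorem \ref{thm:main} are known for some spin chains; see \cite{MTV} for the XXX chain, and \cite{MN} for open chains with generic inhomogeneities. The product formula in Theorem \ref{thm:spec} is a version of Baseilhac's tensor product realizations \cite{Bas}. Theorem \ref{thm:diag} is analogous to a theorem of Nazarov and Tarasov about Yangians \cite[Theorem 4.1]{NaTa}.

Here is the plan of the paper. Section 2 collects the facts about TD systems that we use. Section 3 introduces the alternating quadruples, and Sections 4, 5 construct them. Sections 6, 7 concern the commutation relations and the common eigenspaces. Sections 8, 9 are about $q$-Serre type, and Section 10 is about distance-regular graphs. Section 11 lists some questions that remain open.

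\section{Preliminaries}

Write $\N=\{0,1,2,\ldots\}$ and $[Y,Z]=YZ-ZY$. We work over an arbitrary field $\F$, with a vector space $V$ of finite positive dimension. A scalar $c$ is identified with the map $cI$.

\begin{definition} (See \cite{ITT}.)
Let $A,A^*\in\End(V)$ be diagonalizable, with primitive idempotents $\{E_i\}_{i=0}^d$ and $\{E^*_i\}_{i=0}^d$. Call $Y\in\End(V)$ {\it $E$-tridiagonal} if $E_iYE_j=0$ for $|i-j|>1$, and define {\it $E^*$-tridiagonal} in the same way. Suppose that $A^*$ is $E$-tridiagonal, that $A$ is $E^*$-tridiagonal, and that $0,V$ are the only subspaces invariant under both $A,A^*$. Then $A,A^*$ is a {\it TD pair} and
$\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$
is a {\it TD system}.
\end{definition}

Fix a TD system $\Phi$ with $d\geq1$. Let $\theta_i$ and $\theta^*_i$ be the eigenvalues for $E_i$ and $E^*_i$, and put $V^*_i=E^*_iV$. Reversing either ordering gives a TD system. So does exchanging the starred and unstarred objects; we call this exchange {\it duality}. By \cite[Lemma 2.4]{ITT}, $E_iA^*E_j$ and $E^*_iAE^*_j$ are nonzero for $|i-j|=1$. By \cite[Corollary 5.7]{ITT}, $E_iV$ and $V^*_i$ have a common dimension $\rho_i$, and $\rho_i=\rho_{d-i}$.

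\begin{lemma}\label{lem:par} {\rm (See \cite[Theorem 10.1]{ITT}, \cite[Lemmas 7.1, 7.2]{Ter}.)}
There exist $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\F$ such that
\begin{align*}
\theta_{i-1}-\beta\theta_i+\theta_{i+1}&=\gamma &&(1\le i\le d-1),\\
\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2-\gamma(\theta_{i-1}+\theta_i)&=\varrho &&(1\le i\le d),
\end{align*}
and such that the same equations hold for $\theta^*_i,\beta,\gamma^*,\varrho^*$.
\end{lemma}

We fix such scalars.

\begin{lemma}\label{lem:flag} {\rm (See \cite[Theorem 4.6]{ITT}, \cite[Section 4]{Ter}.)}
Consider the four flags whose $i^{\rm th}$ components are
\[
\sum_{j\le i}E_jV,\qquad \sum_{j\le i}E_{d-j}V,\qquad
\sum_{j\le i}V^*_j,\qquad \sum_{j\le i}V^*_{d-j}.
\]
For any two of them $\{\mathcal F_i\}$, $\{\mathcal F'_i\}$ there is a unique decomposition $V=\bigoplus_{i=0}^d\mathcal V_i$ with
$\mathcal F_i=\sum_{j\le i}\mathcal V_j$ and $\mathcal F'_i=\sum_{j\le i}\mathcal V_{d-j}$.
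\end{lemma}

Up to reversal, these are the {\it six decompositions} of $V$.

\begin{lemma}\label{lem:NT} {\rm (See \cite[Definition 2.4, Theorem 2.6]{NT}.)}
Let $T$ be the algebra with generators $\{e_i\}_{i=0}^d$, $\{e^*_i\}_{i=0}^d$ and relations
\begin{gather*}
e_ie_j=\delta_{ij}e_i,\qquad e^*_ie^*_j=\delta_{ij}e^*_i,\qquad
\textstyle\sum_ie_i=\sum_ie^*_i=1,\\
e^*_i\,\mathsf a^k\,e^*_j=0,\qquad e_i\,\mathsf a^{*k}\,e_j=0\qquad(0\le k<|i-j|),
\end{gather*}
where $\mathsf a=\sum_i\theta_ie_i$ and $\mathsf a^*=\sum_i\theta^*_ie^*_i$. Then the algebra $e^*_0Te^*_0$ is commutative, and it is generated by $\{e^*_0e_ie^*_0\}_{i=0}^d$.
\end{lemma}

The system $\Phi$ is {\it sharp} if $\rho_0=1$. This is automatic when $\F$ is algebraically closed \cite[Theorem 1.3]{NT}. In general $\Phi$ becomes sharp when $V$ is viewed as a vector space over a suitable finite extension of $\F$ \cite{ITsharp}. Through Section 9 we assume that $\Phi$ is sharp, and we fix a nonzero $v\in V^*_0$.

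\begin{lemma}\label{lem:schur}
A map that commutes with $A$ and $A^*$ is a scalar. Moreover $E^*_dE_0v\ne0$.
\end{lemma}
\begin{proof}
Such a map has $v$ as an eigenvector, and the corresponding eigenspace is invariant under $A,A^*$. By Lemma \ref{lem:flag} we have $V^*_0\cap\sum_{j>0}E_jV=0$, so $E_0v\neq0$. By the same lemma $E_0V\cap\sum_{j<d}V^*_j=0$, so $E^*_dE_0v\ne0$.
\end{proof}

For $Y\in\End(V)$ write $Y_{ij}=E^*_iYE^*_j$. We have $A=R+F+L$, where
\[
R=\sum_iA_{i+1,i},\qquad F=\sum_iA_{ii},\qquad L=\sum_iA_{i-1,i}.
\]

\section{Alternating quadruples}

In this section we define our main objects and describe how they act on the six decompositions.

\begin{definition}\label{def:quad}
An {\it alternating pair} is a pair $W,W^*\in\End(V)$ that satisfies \eqref{eq:pencil}, or equivalently
\begin{equation}\label{eq:pair}
[A,W]=0,\qquad [A^*,W^*]=0,\qquad [A,W^*]=[W,A^*].
\end{equation}
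We write $S=[A,W^*]$. An {\it alternating quadruple} is a sequence $X=(W,W^*,H,H^*)$ in $\End(V)$ such that $W,W^*$ is an alternating pair and
\begin{equation}\label{eq:quad}
H-H^*=S,\qquad HA=AH^*,\qquad H^*A^*=A^*H.
\end{equation}
These quadruples form a vector space $\Q$.
\end{definition}

For example, $\Q$ contains
\[
X_0=(A,A^*,AA^*,A^*A).
\]
It also contains the {\it scalar quadruples} $(c_1,c_2,c_3,c_3)$ with $c_1,c_2,c_3\in\F$. Definition \ref{def:quad} does not involve the orderings of the idempotents. It is preserved by duality, which swaps $W\leftrightarrow W^*$ and $H\leftrightarrow H^*$.

Given $H-H^*=S$, we may define
\begin{equation}\label{eq:N}
N=AW^*-H=W^*A-H^*,\qquad N^*=A^*W-H^*=WA^*-H.
\end{equation}
The last two equations in \eqref{eq:quad} then become
\begin{equation}\label{eq:Ncomm}
[A,N]=0,\qquad [A^*,N^*]=0.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $W,W^*$ be an alternating pair. Then $W$ is $E^*$-tridiagonal and $W^*$ is $E$-tridiagonal. Write $W=B+D+C$, where
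\[
B=\sum_iW_{i+1,i},\qquad D=\sum_iW_{ii},\qquad C=\sum_iW_{i-1,i}.
\]
Then $[F,W^*]=0$, and for $0\le i<d$,
\begin{equation}\label{eq:BC}
[W^*,R]=(\theta^*_{i+1}-\theta^*_i)B\ \text{ on }V^*_i,\qquad
[L,W^*]=(\theta^*_{i+1}-\theta^*_i)C\ \text{ on }V^*_{i+1}.
\end{equation}
\end{lemma}
\begin{proof}
The map $W^*$ commutes with each $E^*_i$, so \eqref{eq:pair} gives
\begin{equation}\label{eq:S}
[A_{ij},W^*]=S_{ij}=(\theta^*_j-\theta^*_i)W_{ij}.
\end{equation}
The assertions follow from this and duality.
\end{proof}

For $\lambda=(a,a^*,h,h^*)\in\F^4$ and $X\in\Q$, define
\begin{gather*}
\lambda\cdot X=aW+a^*W^*+hH+h^*H^*,\\
\lambda(i,j)=a^*+h\theta_i+h^*\theta_j,\qquad
\lambda^*(i,j)=a+h\theta^*_j+h^*\theta^*_i.
\end{gather*}
By \eqref{eq:pair}, \eqref{eq:N} and \eqref{eq:Ncomm}, for $i\ne j$ we have
\begin{equation}\label{eq:off}
E_i(\lambda\cdot X)E_j=\lambda(i,j)E_iW^*E_j,\qquad
E^*_i(\lambda\cdot X)E^*_j=\lambda^*(i,j)E^*_iWE^*_j.
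\end{equation}

\begin{theorem}\label{thm:action}
Let $\{\mathcal V_i\}_{i=0}^d$ be one of the six decompositions, and put $\mathcal V_{-1}=\mathcal V_{d+1}=0$. For $X\in\Q$ and $\lambda\in\F^4$,
\[
(\lambda\cdot X)\mathcal V_i\subseteq\mathcal V_{i-1}+\mathcal V_i+\mathcal V_{i+1}\qquad(0\le i\le d).
\]
If $\lambda\cdot X_0$ is block diagonal, block upper bidiagonal, or block lower bidiagonal on this decomposition, then so is $\lambda\cdot X$. In particular $W$ acts in the same pattern as $A$, and $W^*$ acts in the same pattern as $A^*$.
\end{theorem}
\begin{proof}
Let $\{\mathcal F_i\}$ be one of the four flags. By Lemma \ref{lem:blocks} and \eqref{eq:off}, $\lambda\cdot X$ sends $\mathcal F_i$ into $\mathcal F_{i+1}$ for $i<d$. If $\lambda\cdot X_0$ stabilizes the first flag, then $\lambda(i+1,i)=0$ for all $i$, because $E_{i+1}A^*E_i\ne0$. In that case $\lambda\cdot X$ stabilizes this flag as well. The same argument applies to the other three flags. Now use $\mathcal V_i=\mathcal F_i\cap\mathcal F'_{d-i}$.
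\end{proof}

\section{A recursion for alternating quadruples}

So far we have only the obvious alternating quadruples. We produce new ones in two steps: from a pair to a quadruple, and from a quadruple to a new pair.

\begin{proposition}\label{prop:complete}
Every alternating pair $W,W^*$ extends to an alternating quadruple. The extension is unique up to adding $(0,0,c,c)$ with $c\in\F$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:schur}. For existence, put
\[
Z=WA^*-AW^*=A^*W-W^*A.
\]
It is enough to find $N,N^*$ that satisfy \eqref{eq:Ncomm} and $N^*-N=Z$, for then \eqref{eq:N} defines $H,H^*$. We need two facts about $Z$.

First, $[A,Z]=AA^*W-WA^*A$ by \eqref{eq:pair}. The $(i,j)$-block of this map is zero for $|i-j|>2$. For $|i-j|=2$ it equals $\theta^*_{(i+j)/2}[A,W]_{ij}=0$. Thus $[A,Z]$ is $E^*$-tridiagonal. Dually, $[A^*,Z]$ is $E$-tridiagonal.

Second, the two expressions for $Z$ give
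\begin{align*}
\tr(E_iZE^*_0)&=\theta^*_0\,\tr(E_iWE^*_0)-\theta_i\,\tr(E_iW^*E^*_0),\\
\tr(E^*_0ZE_i)&=\theta^*_0\,\tr(E^*_0WE_i)-\theta_i\,\tr(E^*_0W^*E_i).
\end{align*}
The right-hand sides agree, since $W$ commutes with $E_i$ and $W^*$ commutes with $E^*_0$. As $E^*_0$ has rank one, we obtain $E^*_0[E_i,Z]E^*_0=0$.

Now let $\hat V=V\oplus\varepsilon V$ with $\varepsilon^2=0$, and put $g=I+\varepsilon Z$. Let $e^*_i$ act on $\hat V$ as $E^*_i$, and let $e_i$ act as $g^{-1}E_ig=E_i+\varepsilon[E_i,Z]$. By the first fact, $g^{-1}Ag$ is $E^*$-tridiagonal and $gA^*g^{-1}$ is $E$-tridiagonal. Hence $\hat V$ is a module for the algebra $T$ of Lemma \ref{lem:NT}. Both $\varepsilon V$ and $\hat V/\varepsilon V$ are isomorphic to the irreducible $T$-module $V$.

By the second fact, $e^*_0e_ie^*_0v\in\F v$ for all $i$. So $e^*_0Tv=\F v$ by Lemma \ref{lem:NT}. In particular $\varepsilon v\notin Tv$. By irreducibility, $Tv$ meets $\varepsilon V$ in zero and maps onto $\hat V/\varepsilon V$. Consequently there is a $T$-module homomorphism $V\to\hat V$ of the form $I+\varepsilon Y$, with $Y\in\End(V)$. Comparing the actions of $\mathsf a^*$ and $\mathsf a$, we find $[A^*,Y]=0$ and $[A,Y+Z]=0$. Take $N^*=-Y$ and $N=-Y-Z$.
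\end{proof}

We mark with a prime the maps attached to a second pair or quadruple. Two alternating pairs or quadruples are called {\it compatible} if $[W,W']=0$ and $[W^*,W^{*\prime}]=0$. Note that $X_0$ is compatible with every element of $\Q$.

\begin{lemma}\label{lem:SS}
For compatible alternating pairs, $[S,S']=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:S}, $S_{ij}=0$ unless $|i-j|=1$. So $[S,S']_{ij}=0$ unless $|i-j|\in\{0,2\}$. For $|i-j|=2$ this block is a multiple of $[W,W']_{ij}=0$. Thus $[S,S']$ commutes with $A^*$. Dually it commutes with $A$, so it is a scalar. Since $W_{00}$ and $W'_{00}$ commute, we have $[S,S']_{00}=-(\theta^*_1-\theta^*_0)^2[W,W']_{00}=0$.
\end{proof}

\begin{proposition}\label{prop:succ}
For $X\in\Q$ the following maps form an alternating pair:
\begin{align}
W_+&=AH-\beta AH^*+H^*A-\gamma(AW^*+H^*)-\gamma^*AW-\varrho W^*,\label{eq:W+}\\
W^*_+&=A^*H^*-\beta A^*H+HA^*-\gamma^*(A^*W+H)-\gamma A^*W^*-\varrho^*W.\label{eq:W+s}
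\end{align}
\end{proposition}
\begin{proof}
Put $p(Y)=A^2Y-\beta AYA+YA^2-\gamma(AY+YA)-\varrho Y$, and define $p^*$ dually. By \eqref{eq:N},
\begin{align}
W_+&=p(W^*)+\bigl((\beta-2)A+\gamma\bigr)N-\gamma^*AW,\label{eq:alt}\\
W^*_+&=p^*(W)+\bigl((\beta-2)A^*+\gamma^*\bigr)N^*-\gamma A^*W^*.\label{eq:alts}
\end{align}
By Lemmas \ref{lem:par} and \ref{lem:blocks}, $E_i\,p(W^*)E_j=0$ for $i\ne j$. Hence $[A,W_+]=0$. Dually $[A^*,W^*_+]=0$.

Next we expand $[W_+,A^*]-[A,W^*_+]$ using \eqref{eq:W+}, \eqref{eq:W+s}. The coefficients of $\varrho$ and $\varrho^*$ are zero by \eqref{eq:pair}. The coefficient of $\beta$ is
\[
A^*(AH^*-HA)-A(H^*A^*-A^*H)=0.
\]
The coefficient of $\gamma$ is
\[
[A,A^*W^*]-[AW^*,A^*]-[H^*,A^*]=A^*S-A^*(H-H^*)=0,
\]
and dually the coefficient of $\gamma^*$ is zero. What remains is $[H^*,AA^*]+[H,A^*A]$. By \eqref{eq:quad}, $H$ commutes with $AA^*$ and $H^*$ commutes with $A^*A$. So the remainder equals $[[A,A^*],S]$. This is zero by Lemma \ref{lem:SS} applied to $X_0$ and $X$.
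\end{proof}

\begin{definition}\label{def:succ}
For $X\in\Q$, let $X_+$ be the unique alternating quadruple that extends $W_+,W^*_+$ and satisfies $N^*_+v=0$. Starting from $X_0$, define $X_{n+1}=(X_n)_+$ for $n\in\N$. Let $B_n$ be the map $B$ attached to $X_n$.
\end{definition}

\section{The space of alternating quadruples}

In this section we show that the recursion produces all of $\Q$. We use two identities, valid for $X\in\Q$ and $c\in\F$:
\begin{align}
[A,N^*]&=A(A^*-c)W-W(A^*-c)A,\label{eq:AN}\\
W_+&=AWA^*+A^*AW+A\bigl((1-\beta)A^*-\gamma^*-c\bigr)W-W(A^*-c)A\notag\\
&\qquad+A\bigl((\beta-2)N^*-\gamma W^*\bigr)+\gamma N^*-\gamma A^*W-\varrho W^*.\label{eq:W+N}
\end{align}
The terms in $c$ cancel because $[A,W]=0$. To get \eqref{eq:AN}, substitute $H=WA^*-N^*$ and $H^*=A^*W-N^*$ in $HA=AH^*$. To get \eqref{eq:W+N}, make the same substitution in \eqref{eq:W+}, and eliminate $N^*A$ using \eqref{eq:AN}.

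\begin{proposition}\label{prop:gen}
For $0\le k<d$,
\[
V^*_{k+1}=\sum_{n\in\N}F^nRV^*_k=\sum_{n\in\N}B_nV^*_k.
\]
\end{proposition}
\begin{proof}
Define $U_{-1}=0$, $U_0=\F v$, and $U_{k+1}=\sum_nF^nRU_k$. Thus $U_k\subseteq V^*_k$. We show by induction that for $0\le k\le d-1$, every $X$ among $\{X_n\}_{n\in\N}$ satisfies
\begin{equation}\label{eq:ind}
BU_{k-1}\subseteq U_k,\qquad CU_k\subseteq U_{k-1},\qquad
W^*U_k+DU_k+N^*U_k\subseteq U_k.
\end{equation}
Keep in mind that for $X_0$ the maps $B,D,C$ are $R,F,L$. For $k=0$, \eqref{eq:ind} holds because $\Phi$ is sharp. Assume that it holds for some $k\le d-2$, and define the nonzero scalars
\[
\alpha=\theta^*_{k+1}-\theta^*_k,\qquad \delta=\theta^*_{k+1}-\theta^*_{k+2}.
\]

Let $u\in U_k$ and $i\in\{k,k+1\}$. Take the $(i,k)$-block of \eqref{eq:W+N} with $c=\theta^*_{k+1}$. There $W_{i,k+1}A_{k+1,k}$ has coefficient zero, while $A_{i,k+1}W_{k+1,k}$ has coefficient $\theta^*_i+\theta^*_k-\beta\theta^*_{k+1}-\gamma^*=\theta^*_i-\theta^*_{k+2}$. Hence
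\[
E^*_iW_+u-(\theta^*_i-\theta^*_{k+2})A_{i,k+1}Bu
\]
is a linear combination of the vectors
\begin{gather*}
A_{im}W_{mk}u,\quad W_{im}A_{mk}u\qquad(m=k-1,k),\\
A_{ik}N^*u,\quad A_{ik}W^*u,\quad W_{ik}u,\quad E^*_iN^*u,\quad E^*_iW^*u.
\end{gather*}
By \eqref{eq:ind}, these vectors lie in $RU_k+BU_k$ if $i=k+1$, and in $U_k$ if $i=k$. Also $E^*_kW_+u\in U_k$, by \eqref{eq:ind} for $X_+$. Therefore
\begin{equation}\label{eq:key}
(B_{n+1}-\delta FB_n)U_k\subseteq RU_k+B_nU_k,\qquad
LB_nU_k\subseteq U_k\qquad(n\in\N).
\end{equation}
We now verify \eqref{eq:ind} for $k+1$.

{\it The map $B$.} Put $J_n=\sum_{m\le n}B_mU_k$. We have $J_0=RU_k$, and the first inclusion in \eqref{eq:key} gives $J_{n+1}=J_n+FJ_n$. So
\begin{equation}\label{eq:UB}
U_{k+1}=\sum_{n\in\N}B_nU_k.
\end{equation}

{\it The map $W^*$.} By \eqref{eq:BC}, \eqref{eq:ind} and \eqref{eq:UB}, we have $W^*RU_k\subseteq U_{k+1}$. Since $W^*$ commutes with $F$, it preserves $U_{k+1}$.

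{\it The map $C$.} We have $LU_{k+1}\subseteq U_k$ by \eqref{eq:key} and \eqref{eq:UB}. Now $CU_{k+1}\subseteq U_k$ by \eqref{eq:BC}.

{\it The maps $D$ and $N^*$.} Put $M=N^*-\delta D$. From $[A,W]=0$, and from \eqref{eq:AN} with $c=\theta^*_{k+1}$, we find that on $V^*_k$,
\[
DR=FB+RD-BF,\qquad N^*R=RN^*+\alpha(RD-BF).
\]
So $MRU_k\subseteq U_{k+1}$. From \eqref{eq:AN} with $c=\theta^*_{k+2}$, we find that on $V^*_{k+1}$,
\[
[F,M]=(\theta^*_k-\theta^*_{k+2})(RC-BL).
\]
So $[F,M]$ preserves $U_{k+1}$. By induction on $n$ we get $MF^nRU_k\subseteq U_{k+1}$. Thus $M$ preserves $U_{k+1}$.

By Lemma \ref{lem:par}, the polynomial $x^2-\beta\theta^*_{k+1}x+\theta^{*2}_{k+1}-\gamma^*(x+\theta^*_{k+1})-\varrho^*$ has roots $\theta^*_k,\theta^*_{k+2}$, so its value at $\theta^*_{k+1}$ is $\alpha\delta$. Also $(\beta-2)\theta^*_{k+1}+\gamma^*=-\alpha-\delta$. Hence \eqref{eq:alts} shows that on $V^*_{k+1}$,
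\[
W^*_++\gamma\theta^*_{k+1}W^*=\alpha\delta D-(\alpha+\delta)N^*=-\delta^2D-(\alpha+\delta)M.
\]
We have shown that $W^*_+$, $W^*$ and $M$ preserve $U_{k+1}$. Therefore $D$ does, and then $N^*$ does. The induction is complete.

By \eqref{eq:ind} for $X_0$, we have $AU_k\subseteq U_{k-1}+U_k+U_{k+1}$ for $k<d$. So $U=\sum_{k=0}^dU_k$ contains $v,Av,\ldots,A^dv$, and hence $E_0v$. Since $E^*_dE_0v\ne0$ and $\rho_d=1$,
\[
U=U_0+\cdots+U_{d-1}+\F E_0v.
\]
This shows that $AU\subseteq U$. Clearly $A^*U\subseteq U$. Thus $U=V$, and $U_k=V^*_k$ for all $k$. This gives the first equality of the proposition. The second is \eqref{eq:UB} for $k\le d-2$. For $k=d-1$ it holds because $A_{d,d-1}\neq0$ and $\rho_d=1$.
\end{proof}

\begin{lemma}\label{lem:poly}
For $X\in\Q$, the map $W^*$ acts on $V^*_1$ as a polynomial in $F$.
\end{lemma}
\begin{proof}
It commutes with $F$, and $Rv$ is a cyclic vector for $F$ on $V^*_1$ by Proposition \ref{prop:gen}.
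\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X\in\Q$. If $Bv=0$, then $X$ is a scalar quadruple. In particular, this conclusion holds if $W^*$ vanishes on $V^*_0+V^*_1$.
\end{lemma}
\begin{proof}
Let $\Q_0$ consist of the $X\in\Q$ whose four components vanish on $v$. By \eqref{eq:N}, an equivalent condition is $Wv=W^*v=N^*v=0$. If $Bv=0$, then $X$ differs from an element of $\Q_0$ by a scalar quadruple. So we must show that $\Q_0=0$.

Let $X\in\Q_0$. Then $W^*_+v=0$ by \eqref{eq:alts}. The map $W$ vanishes on $v$ and $Av$, and $A^*Av$ lies in their span. So $W_+v=0$ by \eqref{eq:W+N}. Also $N^*_+v=0$ by definition. Thus $X_+\in\Q_0$.

Let $U$ be the common kernel of all the components of all the elements of $\Q_0$. For $u\in U$ and $X\in\Q_0$ we have
\[
WAu=AWu=0,\qquad W^*Au=(AW^*-H+H^*)u=0,\qquad HAu=AH^*u=0,
\]
and $H^*Au=W_+u=0$ by \eqref{eq:W+}. So $AU\subseteq U$. In the same way, \eqref{eq:W+s} gives $A^*U\subseteq U$. Since $v\in U$ we get $U=V$, so $\Q_0=0$. The last assertion follows from \eqref{eq:BC}.
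\end{proof}

\begin{theorem}\label{thm:span}
The space $\Q$ has dimension $\rho_1+3$. It is spanned by $\{X_n\}_{n\in\N}$ and the scalar quadruples.
\end{theorem}
\begin{proof}
Consider the linear map $\Q\to V^*_1$, $X\mapsto Bv$. Its kernel consists of the scalar quadruples, by Lemma \ref{lem:rigid}. The images of the $X_n$ span $V^*_1$, by Proposition \ref{prop:gen}.
\end{proof}

\section{The commutation relations}

We are going to show that any two alternating quadruples are compatible. First we work out what compatibility implies.

\begin{lemma}\label{lem:compat}
Let $X,X'\in\Q$ be compatible. Then
\begin{enumerate}
\item[\rm (i)] $[\lambda\cdot X,\lambda\cdot X']=0$ for all $\lambda\in\F^4$;
\item[\rm (ii)] $[W_+,W']+[W,W'_+]=0$ and $[W^*_+,W^{*\prime}]+[W^*,W^{*\prime}_+]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\[
Z=[W,W^{*\prime}]+[W^*,W'],\quad
\Omega=[W,N']+[N,W'],\quad
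\Omega^*=[W^*,N^{*\prime}]+[N^*,W^{*\prime}].
\]
By \eqref{eq:pair}, $[A,Z]=[[W,W'],A^*]=0$. Dually $[A^*,Z]=0$. Also $Z_{00}=0$, because $W^*,W^{*\prime}$ commute with the rank one idempotent $E^*_0$. So $Z=0$ by Lemma \ref{lem:schur}. Now \eqref{eq:N} gives
\begin{equation}\label{eq:mixed}
\begin{aligned}
{}[W,H']+[H,W']&=[W,H^{*\prime}]+[H^*,W']=-\Omega,\\
[W^*,H']+[H,W^{*\prime}]&=[W^*,H^{*\prime}]+[H^*,W^{*\prime}]=-\Omega^*.
\end{aligned}
\end{equation}

For commuting indeterminates $s,s^*$ put $\mathbf H=H+s^*W+sW^*$ and $\mathbf H^*=H^*+s^*W+sW^*$. Comparing coefficients, we see that \eqref{eq:pair} and \eqref{eq:quad} together are equivalent to
\[
\mathbf H(A+s)=(A+s)\mathbf H^*,\qquad \mathbf H^*(A^*+s^*)=(A^*+s^*)\mathbf H.
\]
These equations remain true when $\mathbf H,\mathbf H^*$ are replaced by $[\mathbf H,\mathbf H']$, $[\mathbf H^*,\mathbf H^{*\prime}]$. Expand these commutators using compatibility, $Z=0$ and \eqref{eq:mixed}. We find that
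\[
X''=\bigl(-\Omega,\,-\Omega^*,\,[H,H'],\,[H^*,H^{*\prime}]\bigr)
\]
is an alternating quadruple. We claim that $X''=0$.

The map $\Omega^*$ vanishes on the line $V^*_0$. Next we restrict to $V^*_1$. There $W^*=\varphi(F)$ and $W^{*\prime}=\psi(F)$ for polynomials $\varphi,\psi$, by Lemma \ref{lem:poly}. Put $\Pi=(A^2)_{11}$. By \eqref{eq:S}, and \eqref{eq:AN} with $c=\theta^*_1$, we have on $V^*_1$
\[
[F,N^*]=-(AS+SA)_{11}=-[A^2,W^*]_{11}=[W^*,\Pi].
\]
Let $x$ and $y$ denote left and right multiplication by $F$ on $\End(V^*_1)$. The above equation reads $(x-y)N^*=(\varphi(x)-\varphi(y))\Pi$. Since $x-y$ divides $\psi(x)-\psi(y)$ as a polynomial,
\[
[W^{*\prime},N^*]=\bigl(\psi(x)-\psi(y)\bigr)N^*
=\frac{(\psi(x)-\psi(y))(\varphi(x)-\varphi(y))}{x-y}\,\Pi.
\]
The polynomial on the right is symmetric in $\varphi,\psi$. So $[W^{*\prime},N^*]=[W^*,N^{*\prime}]$ on $V^*_1$. In other words, $\Omega^*$ vanishes on $V^*_1$.

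By Lemma \ref{lem:rigid}, $X''$ is a scalar quadruple. The map $\Omega^*$ vanishes on $V^*_0$, the map $\Omega$ vanishes on $E_0V$, and $[H,H']_{00}=\theta^*_0\theta^*_1[W,W']_{00}=0$ by \eqref{eq:off}. So $X''=0$, as claimed.

Lemma \ref{lem:SS} now gives $[H,H^{*\prime}]+[H^*,H']=0$. We have shown that all ten coefficients of $[\lambda\cdot X,\lambda\cdot X']$, as a quadratic form in $\lambda$, are zero. This proves (i). The maps $W,W'$ commute with $A$, so \eqref{eq:alt} gives
\[
[W_+,W']+[W,W'_+]=p(Z)+\bigl((\beta-2)A+\gamma\bigr)\Omega-2\gamma^*A[W,W']=0.
\]
This and its dual prove (ii).
\end{proof}

\begin{theorem}\label{thm:comm}
For each $\lambda\in\F^4$, the maps $\{\lambda\cdot X\}_{X\in\Q}$ commute with one another.
\end{theorem}
\begin{proof}
Suppose that $X$ is compatible with every element of $\Q$. For $X'\in\Q$, it is then compatible with both $X'$ and $X'_+$. So $X_+$ is compatible with $X'$, by Lemma \ref{lem:compat}(ii). By induction, each $X_n$ is compatible with every element of $\Q$. By Theorem \ref{thm:span}, any two elements of $\Q$ are compatible. Now apply Lemma \ref{lem:compat}(i).
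\end{proof}

\section{The common eigenspaces}

For $\lambda\in\F^4$, let $\mathcal M_\lambda$ be the subalgebra of $\End(V)$ generated by $\{\lambda\cdot X\}_{X\in\Q}$. It is commutative by Theorem \ref{thm:comm}.

\begin{definition}
We call $\lambda$ {\it regular} if at least one of the following sequences has no zero entry:
\[
\{\lambda^*(i+1,i)\}_{i=0}^{d-1},\quad \{\lambda^*(i,i+1)\}_{i=0}^{d-1},\quad
\{\lambda(i+1,i)\}_{i=0}^{d-1},\quad \{\lambda(i,i+1)\}_{i=0}^{d-1}.
\]
\end{definition}

For instance $(1,0,0,0)$ and $(0,1,0,0)$ are always regular. They give the family of maps $W$ and the family of maps $W^*$. The next theorem is the central result of the paper.

\begin{theorem}\label{thm:main}
Let $\Phi$ be any sharp TD system, and let $\lambda$ be regular. Then
\begin{enumerate}
\item[\rm (i)] $V$ is a free $\mathcal M_\lambda$-module of rank one;
\item[\rm (ii)] $\mathcal M_\lambda$ is a maximal commutative subalgebra of $\End(V)$, and $\dim\mathcal M_\lambda=\dim V$;
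\item[\rm (iii)] every common eigenspace of $\{\lambda\cdot X\}_{X\in\Q}$ has dimension one.
\end{enumerate}
\end{theorem}
\begin{proof}
Using duality and reversal, we may assume that $\lambda^*(i+1,i)\neq0$ for $0\le i<d$. By \eqref{eq:off},
\begin{equation}\label{eq:top}
(\lambda\cdot X)u-\lambda^*(i+1,i)Bu\in V^*_0+\cdots+V^*_i\qquad(u\in V^*_i,\ 0\le i<d).
\end{equation}

(i) By \eqref{eq:top}, Proposition \ref{prop:gen} and induction, $\mathcal M_\lambda v$ contains each $V^*_i$. So $\mathcal M_\lambda v=V$. By commutativity, an element of $\mathcal M_\lambda$ that vanishes on $v$ vanishes on $V$.

(ii) Let $Y$ commute with $\mathcal M_\lambda$, and choose $Y'\in\mathcal M_\lambda$ with $Y'v=Yv$. Then $Y-Y'$ vanishes on $\mathcal M_\lambda v=V$. The dimension is given by (i).

(iii) The transposes of $A,A^*$ form a sharp TD pair on the dual space of $V$. Its alternating quadruples are
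\begin{equation}\label{eq:transpose}
X^t=(W^t,W^{*t},H^{*t},H^t),\qquad X\in\Q.
\end{equation}
Apply Proposition \ref{prop:gen} to this pair, with the $E^{*t}_i$ in reverse order. We find that for $i<d$, the images of the maps $(W_{i+1,i})^t$ span the image of $E^{*t}_i$. Equivalently, no nonzero vector in $V^*_i$ is killed by all the maps $B$.

Let $u$ be a common eigenvector, and let $i$ be maximal with $E^*_iu\ne0$. If $i<d$, then \eqref{eq:top} gives $BE^*_iu=0$ for all $X\in\Q$, a contradiction. So $E^*_d$ is injective on each common eigenspace. Since $\rho_d=1$, we are done.
\end{proof}

\begin{example}
Regularity cannot be omitted. In characteristic not $2$, take
$A=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$,
$A^*=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$
and $\lambda=(0,0,1,1)$. Then $\lambda\cdot X_0=0$, so $\mathcal M_\lambda=\F I$ by Theorem \ref{thm:span}.
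\end{example}

\section{TD systems of $q$-Serre type}

In this section and the next, $b=q^2\in\F$ is nonzero and not a root of unity. We assume that $\Phi$ has {\it $q$-Serre type}, that is, $\theta_i=b\theta_{i-1}$ and $\theta^*_i=b^{-1}\theta^*_{i-1}$ for $1\le i\le d$. We take $\beta=b+b^{-1}$ and $\gamma=\gamma^*=\varrho=\varrho^*=0$. Write $[Y,Z]_b=bYZ-ZY$. The algebra $U^+_q$ has generators $W_0,W_1$ and the $q$-Serre relations
\[
[W_0,[W_0,[W_0,W_1]_b]_{b^{-1}}]=0,\qquad [W_1,[W_1,[W_1,W_0]_b]_{b^{-1}}]=0.
\]
It acts on $V$ with $W_0=A$ and $W_1=A^*$ \cite[Corollary 9.3]{Ter}. Put $G_0=\tilde G_0=1$ and
\[
W^-(t)=\sum_{k\in\N}W_{-k}t^k,\quad W^+(t)=\sum_{k\in\N}W_{k+1}t^k,\quad
G(t)=\sum_{k\in\N}G_kt^k,\quad \tilde G(t)=\sum_{k\in\N}\tilde G_kt^k.
\]

\begin{lemma} {\rm (See \cite[Propositions 5.7, 8.1]{alt}.)}
In $U^+_q$,
\begin{gather}
t[W_0,W^+(t)]=t[W^-(t),W_1]=(1-b^{-1})\bigl(\tilde G(t)-G(t)\bigr),\label{eq:u1}\\
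[W_0,G(t)]_b=[\tilde G(t),W_0]_b=(b-1)W^-(t),\label{eq:u2}\\
[G(t),W_1]_b=[W_1,\tilde G(t)]_b=(b-1)W^+(t),\label{eq:u3}\\
G(b^{-1}t)\tilde G(t)-tW^-(b^{-1}t)W^+(t)=1.\label{eq:u4}
\end{gather}
\end{lemma}

\begin{theorem}\label{thm:serre}
The space $\Q$ is spanned by the scalar quadruples together with
\[
\Xi_k=\bigl(W_{-k},\;W_{k+1},\;\tilde G_{k+1}+b^{-1}G_{k+1},\;G_{k+1}+b^{-1}\tilde G_{k+1}\bigr)\qquad(k\in\N).
\]
Each of the four families \eqref{eq:four} generates a maximal commutative subalgebra of $\End(V)$, over which $V$ is free of rank one. The common eigenspaces of each family have dimension one.
\end{theorem}
\begin{proof}
We have $\Xi_k\in\Q$ by \eqref{eq:u1}--\eqref{eq:u3} and the commutativity of the families \eqref{eq:four} \cite[Proposition 5.10]{alt}. For $\Xi_k$, equation \eqref{eq:W+} gives
\[
W_+=-[A,G_{k+1}]_b+b^{-2}[\tilde G_{k+1},A]_b=\kappa W_{-k-1},\qquad \kappa=(1-b)(1-b^{-2}).
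\]
Likewise $W^*_+=\kappa W_{k+2}$. Now work modulo the scalar quadruples, and use the uniqueness in Proposition \ref{prop:complete}. We have $\Xi_0\equiv X_0$, $(\Xi_k)_+\equiv\kappa\,\Xi_{k+1}$ and $(c_1,c_2,c_3,c_3)_+\equiv(2-\beta)c_3\Xi_0$. So the span in question contains $X_0$ and is invariant under the linear map $X\mapsto X_+$. It equals $\Q$ by Theorem \ref{thm:span}.

It follows that the four families generate the algebras $\mathcal M_\lambda$ with
\[
\lambda=(1,0,0,0),\quad(0,1,0,0),\quad(0,0,-1,b),\quad(0,0,b,-1).
\]
The first two are regular. For the third, $\lambda(i,i+1)=(b^2-1)\theta_i\ne0$. For the fourth, $\lambda(i+1,i)=(b^2-1)\theta_i\ne0$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{The eigenvalues of the alternating elements}

We keep the assumptions of Section 8, and we also assume that $q\in\F$. The elements $W_{-k}$, $W_{k+1}$, $G_k$, $\tilde G_k$ are homogeneous in $(W_0,W_1)$, of degrees $(k+1,k)$, $(k,k+1)$, $(k,k)$, $(k,k)$ \cite[Lemma 8.9]{Ter}. So we may rescale $A,A^*$ to get $\theta_i=q^{2i-d}$ and $\theta^*_i=q^{d-2i}$.

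For $m\ge1$ let $V(m)$ have basis $\{u_i\}_{i=0}^m$. With $u_{-1}=u_{m+1}=0$, define
\[
Ku_i=q^{2i-m}u_i,\qquad fu_i=u_{i+1},\qquad eu_i=(q^i-q^{-i})(q^{m-i+1}-q^{i-m-1})u_{i-1}.
\]
Then $eK=bKe$, $Kf=bfK$, and
\begin{equation}\label{eq:ef}
ef=q^{m+1}+q^{-m-1}-qK-q^{-1}K^{-1},\qquad fe=q^{m+1}+q^{-m-1}-q^{-1}K-qK^{-1}.
\end{equation}
These equations imply that $e,f$ satisfy the $q$-Serre relations.

\begin{definition}\label{def:tensor}
We say that $\Phi$ has {\it tensor form} if we can identify $V$ with $V(d_1)\otimes\cdots\otimes V(d_n)$ so that $A=\sum_{j=0}^nA_j$ and $A^*=\sum_{j=0}^nA^*_j$, where $A_0=K_1\cdots K_n$, $A^*_0=A_0^{-1}$, and
\[
A_j=e_jK_{j+1}\cdots K_n,\qquad A^*_j=\xi_jf_j(K_{j+1}\cdots K_n)^{-1}\qquad(1\le j\le n).
\]
Here $K_j,e_j,f_j$ denote $K,e,f$ acting on the $j^{\rm th}$ factor, and $0\neq\xi_j\in\F$. In this case we put
\[
P(t)=\prod_{j=1}^n\prod_{\ell=1}^{d_j}\bigl(1-q^{d_j+1-2\ell}\xi_jt\bigr).
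\]
\end{definition}

\begin{lemma}\label{lem:tensor} {\rm (See \cite{IT,CP}.)}
If $\F$ is algebraically closed of characteristic zero, then $\Phi$ has tensor form.
\end{lemma}
\begin{proof}
Denote the Chevalley generators of $U_q(\widehat{\mathfrak{sl}}_2)$ by $\mathsf e_i^\pm,\mathsf k_i^{\pm1}$ $(i=0,1)$, and put $\mathsf g_i=-q(q-q^{-1})^2\mathsf k_i^{-1}\mathsf e^+_i$. By \cite[Theorem 3.3]{IT}, $V$ is an irreducible $U_q(\widehat{\mathfrak{sl}}_2)$-module on which $A=\mathsf k_0^{-1}+\mathsf g_0$ and $A^*=\mathsf k_1^{-1}+\mathsf g_1$. The maps $\mathsf k_0^{-1},\mathsf k_1^{-1}$ have the same eigenvalues as $A,A^*$, so the module has type $(1,1)$. By \cite{CP}, it is a tensor product of evaluation modules. Each factor has a basis in which $\mathsf k_0^{-1},\mathsf k_1^{-1},\mathsf g_0,\mathsf g_1$ act as $K,K^{-1},e,\xi f$, where $\xi$ is a fixed nonzero multiple of the evaluation parameter. The coproduct sends $\mathsf k_i\mapsto\mathsf k_i\otimes\mathsf k_i$ and $\mathsf g_i\mapsto\mathsf g_i\otimes1+\mathsf k_i^{-1}\otimes\mathsf g_i$. Numbering the factors from right to left, we get the form in Definition \ref{def:tensor}.
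\end{proof}

Up to a normalization of the variable, $P$ is the Drinfeld polynomial of this module.

Arrange the generating functions in a matrix
\[
\mathbf G(t)=\begin{pmatrix}G(t)&tW^+(t)\\W^-(t)&\tilde G(t)\end{pmatrix}.
\]

\begin{lemma}\label{lem:eval}
Let $U^+_q$ act on $V(m)$ by $W_0=e$ and $W_1=\xi f$, where $\xi\ne0$. Then $\mathbf G(t)$ acts as
\[
\omega(t)\begin{pmatrix}1-q\xi tK^{-1}&t\xi f\\e&1-q\xi tK\end{pmatrix},
\]
where $\omega(t)\in1+t\F[[t]]$ satisfies $\omega(qt)\omega(q^{-1}t)(1-q^{m+2}\xi t)(1-q^{-m}\xi t)=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:ef}, the displayed matrix gives a solution of the linear equations \eqref{eq:u1}--\eqref{eq:u3} for every scalar series $\omega(t)$. We show that there is no other solution over $\End(V(m))[[t]]$.

Consider a solution in which $t^k$ divides $G(t)$ and $\tilde G(t)$. Then $t^k$ divides $W^\pm(t)$ by \eqref{eq:u2}, \eqref{eq:u3}. So $G_k=\tilde G_k$ by \eqref{eq:u1}. Now \eqref{eq:u2}, \eqref{eq:u3} give $(b+1)[e,G_k]=0$ and $(b+1)[f,G_k]=0$. So $G_k$ is a scalar. After subtracting the displayed solution with $\omega(t)=G_kt^k$, we have a solution in which $t^{k+1}$ divides $G(t)$ and $\tilde G(t)$. By induction, every solution has the displayed form.

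Finally, replace $t$ by $qt$ in \eqref{eq:u4} and use
\[
(1-\xi tK^{-1})(1-q^2\xi tK)-q\xi t\,ef=(1-q^{m+2}\xi t)(1-q^{-m}\xi t).\qedhere
\]
\end{proof}

For $\mathbf i=(i_1,\ldots,i_n)$ with $0\le i_j\le d_j$, put $u_{\mathbf i}=u_{i_1}\otimes\cdots\otimes u_{i_n}$ and
\[
|\mathbf i|=\sum_ji_j,\qquad \bar{\mathbf i}=(d_1-i_1,\ldots,d_n-i_n),\qquad
g_{\mathbf i}(t)=\prod_{j=1}^n\bigl(1-q^{d_j+1-2i_j}\xi_jt\bigr).
\]
Order the indices $\mathbf i$ according to the last coordinate in which they differ.

\begin{theorem}\label{thm:spec}
Assume that $\Phi$ has tensor form. Let $r(t)$ be the unique series with constant term $1$ such that
\[
r(qt)r(q^{-1}t)=\frac1{1-qt}\prod_{j=1}^n\frac1{(1-q^{d_j+2}\xi_jt)(1-q^{-d_j}\xi_jt)}.
\]
Then on $V$, with $j$ increasing from left to right,
\begin{equation}\label{eq:prod}
\mathbf G(t)=r(t)\begin{pmatrix}1&tA^*_0\\A_0&1\end{pmatrix}
\prod_{j=1}^n\begin{pmatrix}1-q\xi_jtK_j^{-1}&tA^*_j\\A_j&1-q\xi_jtK_j\end{pmatrix}.
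\end{equation}
The alternating elements are triangular in the basis $\{u_{\mathbf i}\}$, as shown below.
\[
\begin{array}{c|c|c}
\text{\rm series}&\text{\rm form}&\text{\rm diagonal entry at }u_{\mathbf i}\\ \hline\hline
W^-(t)&\text{\rm upper triangular}&\theta_{|\mathbf i|}\,r(t)\,g_{\mathbf i}(t)\\
G(t)&\text{\rm upper triangular}&r(t)\,g_{\mathbf i}(t)\\
W^+(t)&\text{\rm lower triangular}&\theta^*_{|\mathbf i|}\,r(t)\,g_{\bar{\mathbf i}}(t)\\
\tilde G(t)&\text{\rm lower triangular}&r(t)\,g_{\bar{\mathbf i}}(t)
\end{array}
\]
\end{theorem}
\begin{proof}
Each pair $A_j,A^*_j$ satisfies the $q$-Serre relations. For $j<\ell$,
\[
A_\ell A_j=bA_jA_\ell,\quad A^*_\ell A^*_j=bA^*_jA^*_\ell,\quad
A_\ell A^*_j=b^{-1}A^*_jA_\ell,\quad A^*_\ell A_j=b^{-1}A_jA^*_\ell.
\]
These are the relations of the braided tensor product. So the action of $U^+_q$ on $V$ is obtained from these $n+1$ pairs by iterating the braided coproduct $W_i\mapsto W_i\otimes1+1\otimes W_i$ $(i=0,1)$. Under Rosso's embedding of $U^+_q$ into the $q$-shuffle algebra on letters $x,y$, this coproduct becomes deconcatenation of words \cite{Rosso}. The embedding sends $G_k,\tilde G_k,W_{-k},W_{k+1}$ to $(yx)^k,(xy)^k,x(yx)^k,y(xy)^k$ \cite[Definition 5.2]{alt}. Cutting these words in all possible ways, we get
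\begin{align*}
G&\mapsto G\otimes G+tW^+\otimes W^-,& W^+&\mapsto G\otimes W^++W^+\otimes\tilde G,\\
W^-&\mapsto W^-\otimes G+\tilde G\otimes W^-,& \tilde G&\mapsto tW^-\otimes W^++\tilde G\otimes\tilde G.
\end{align*}
This is matrix multiplication. Hence $\mathbf G(t)$ is the product of the corresponding matrices for the pairs $A_j,A^*_j$. For $j\ge1$ the matrix is given by Lemma \ref{lem:eval} and homogeneity. For $j=0$ we use homogeneity and the one-dimensional module with $W_0=W_1=1$. On that module the four generating functions have a common value $\omega(t)$ by \eqref{eq:u2}, \eqref{eq:u3}, and $\omega(qt)\omega(q^{-1}t)(1-qt)=1$ by \eqref{eq:u4}. This proves \eqref{eq:prod}.

Expand the $(1,1)$-entry of \eqref{eq:prod}. The term that uses only diagonal matrix entries acts on $u_{\mathbf i}$ as $r(t)g_{\mathbf i}(t)$. In every other term, the last off-diagonal entry used is some $A_j$ with $j\ge1$. Such a term lowers $i_j$ and leaves $i_{j+1},\ldots,i_n$ unchanged, so it is strictly upper triangular. This gives the row for $G(t)$. The row for $\tilde G(t)$ comes from the $(2,2)$-entry in the same way. The map $A$ is upper triangular with diagonal entries $\theta_{|\mathbf i|}$, and $A^*$ is lower triangular with diagonal entries $\theta^*_{|\mathbf i|}$. So the other two rows follow from \eqref{eq:u2}, \eqref{eq:u3}.
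\end{proof}

For $n=1$, the equation for $r(t)$ is the one in \cite[Theorem 10.14]{Ter}.

\begin{theorem}\label{thm:diag}
Assume that $\Phi$ has tensor form, as it does whenever $\F$ is algebraically closed of characteristic zero. Take any one of the four families \eqref{eq:four}. Then $V$ has a basis of common eigenvectors for this family if and only if $P$ has no repeated root.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:serre}, the common eigenspaces have dimension one. So the basis exists if and only if the diagonal entries in the relevant row of Theorem \ref{thm:spec} are pairwise distinct. The leading coefficient of $g_{\mathbf i}$ determines $|\mathbf i|$. So for each row, the condition is that the $g_{\mathbf i}$ are pairwise distinct.

Suppose that $P$ has a repeated root. Then $q^{d_j+1-2\ell}\xi_j=q^{d_k+1-2m}\xi_k$ for some $j\ne k$, $1\le\ell\le d_j$ and $1\le m\le d_k$. With the other coordinates fixed, the choices $(i_j,i_k)=(\ell,m-1)$ and $(i_j,i_k)=(\ell-1,m)$ give the same $g_{\mathbf i}$.

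Suppose that $P$ has no repeated root. Then the polynomials
\[
P_{\mathbf i}(t)=\prod_{j=1}^n\prod_{\ell=1}^{i_j}\bigl(1-q^{d_j+1-2\ell}\xi_jt\bigr)
\]
are pairwise distinct. We have $g_{\mathbf i}(t)/g_{\mathbf 0}(t)=P_{\mathbf i}(t)/P_{\mathbf i}(bt)$. If $g_{\mathbf i}=g_{\mathbf i'}$, then the series $P_{\mathbf i}/P_{\mathbf i'}$ is unchanged by $t\mapsto bt$. Since $b$ is not a root of unity, this series equals $1$. Thus $\mathbf i=\mathbf i'$.
\end{proof}

\section{Distance-regular graphs}

In this section $\F=\mathbb R$. Let $\Gamma$ be a $Q$-polynomial distance-regular graph of diameter at least $3$; see \cite{BCN} and \cite[Section 11]{Ter} for the terminology. Fix a vertex. The adjacency matrix and the dual adjacency matrix generate the subconstituent algebra $\mathbb T$. It acts on the standard module, which carries the usual inner product. Let $V$ be an irreducible $\mathbb T$-module with $\dim V\ge2$. The two matrices act on $V$ as self-adjoint maps $A,A^*$, and these form a TD pair \cite[Example 1.4]{ITT}.

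\begin{lemma}\label{lem:real}
This TD pair is sharp. For every alternating pair $W,W^*$, both $W$ and $W^*$ are self-adjoint.
\end{lemma}
\begin{proof}
The maps $E^*_0E_iE^*_0$ are self-adjoint, and they commute by Lemma \ref{lem:NT}. So they have a common eigenvector $v\in V^*_0$. By Lemma \ref{lem:NT} and irreducibility, $V^*_0=e^*_0Tv=\mathbb Rv$.

Extend $W,W^*$ to $X\in\Q$, and define $X^t$ by \eqref{eq:transpose} using adjoints. Then $X^t\in\Q$. The spaces $V^*_i$ are mutually orthogonal and $F$ is self-adjoint. So $W^*-W^{*t}$ vanishes on $V^*_0+V^*_1$, by sharpness and Lemma \ref{lem:poly}. By Lemma \ref{lem:rigid}, $X-X^t$ is a scalar quadruple. Its first two components are skew-adjoint, so they are zero.
\end{proof}

\begin{theorem}\label{thm:drg}
The module $V$ has an orthonormal basis of common eigenvectors for the maps $W$, and an orthonormal basis of common eigenvectors for the maps $W^*$, where $W,W^*$ ranges over the alternating pairs. Each basis is unique up to the order and the signs of its vectors.
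\end{theorem}
\begin{proof}
Existence follows from Theorem \ref{thm:comm} and Lemma \ref{lem:real}. Uniqueness follows from Theorem \ref{thm:main}(iii).
\end{proof}

Now let $\Gamma$ be as in \cite[Section 11]{Ter}, so that it has classical parameters with $b\ne1$ and $\alpha=b-1$. As explained there, after a shift by a scalar the pair $A,A^*$ has $q$-Serre type, and the alternating elements of $U^+_q$ have images in $\mathbb T$. The first assertion below is \cite[Conjecture 12.2]{Ter}.

\begin{theorem}\label{thm:conj}
For such a graph, on every irreducible $\mathbb T$-module the common eigenspaces of each family \eqref{eq:four} have dimension one. Moreover, for the complexification of $V$, normalized as in Section 9, the polynomial $P$ has no repeated root.
\end{theorem}
\begin{proof}
The first assertion is trivial for modules of dimension one. For the others it follows from Lemma \ref{lem:real} and Theorem \ref{thm:serre}. By Lemma \ref{lem:schur} and the density theorem, $A,A^*$ generate $\End(V)$. So they remain a TD pair over $\mathbb C$. The second assertion now follows from Theorems \ref{thm:drg} and \ref{thm:diag}.
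\end{proof}

\section{Directions for further research}

Sections 3--8 hold over every field. In Section 9 we treated only $q$-Serre type, and we used characteristic zero in Lemma \ref{lem:tensor}. We leave the following questions open.

\begin{problem}
For an arbitrary sharp TD pair, find the common eigenvalues of the maps $W$, and determine when these maps are diagonalizable.
\end{problem}

\begin{problem}
Find all the nonregular $\lambda$ for which the conclusions of Theorem \ref{thm:main} hold.
\end{problem}

\begin{problem}
By Proposition \ref{prop:gen} and Theorem \ref{thm:comm}, the maps $\{B_n\}_{n\in\N}$ generate a commutative graded algebra with Hilbert series $\sum_i\rho_it^i$. Is this algebra a complete intersection? If so, then for every sharp TD pair $\sum_i\rho_it^i$ is a product of $\rho_1$ polynomials of the form $1+t+\cdots+t^m$.
\end{problem}

\begin{thebibliography}{99}

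\bibitem{Bas} P.~Baseilhac. The alternating presentation of $U_q(\widehat{gl_2})$ from Freidel-Maillet algebras. arXiv:2011.01572.

\bibitem{BK} P.~Baseilhac and K.~Koizumi. A new (in)finite dimensional algebra for quantum integrable models. {\it Nuclear Phys. B} 720 (2005) 325--347.

\bibitem{BS} P.~Baseilhac and K.~Shigechi. A new current algebra and the reflection equation. {\it Lett. Math. Phys.} 92 (2010) 47--65.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier. {\it Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{CP} V.~Chari and A.~Pressley. Quantum affine algebras. {\it Comm. Math. Phys.} 142 (1991) 261--283.

\bibitem{GVZ} F.~A.~Gr\"unbaum, L.~Vinet, A.~Zhedanov. Algebraic Heun operator and band-time limiting. {\it Comm. Math. Phys.} 364 (2018) 1041--1068.

\bibitem{ITT} T.~Ito, K.~Tanabe, P.~Terwilliger. Some algebra related to $P$- and $Q$-polynomial association schemes. {\it DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 56 (2001) 167--192.

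\bibitem{IT} T.~Ito and P.~Terwilliger. Tridiagonal pairs and the quantum affine algebra $U_q(\widehat{sl}_2)$. {\it Ramanujan J.} 13 (2007) 39--62; arXiv:math/0310042.

\bibitem{ITsharp} T.~Ito and P.~Terwilliger. How to sharpen a tridiagonal pair. {\it J. Algebra Appl.} 9 (2010) 543--552.

\bibitem{Lee} J.-H.~Lee. Some attractive bases for the Onsager Lie algebra. arXiv:2611.28581.

\bibitem{Magri} F.~Magri. A simple model of the integrable Hamiltonian equation. {\it J. Math. Phys.} 19 (1978) 1156--1162.

\bibitem{MN} J.~M.~Maillet and G.~Niccoli. On separation of variables for reflection algebras. arXiv:1904.00852.

\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko. Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum. {\it Comm. Math. Phys.} 288 (2009) 1--42.

\bibitem{NaTa} M.~Nazarov and V.~Tarasov. Representations of Yangians with Gelfand-Zetlin bases. {\it J. Reine Angew. Math.} 496 (1998) 181--212; arXiv:q-alg/9502008.

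\bibitem{NT} K.~Nomura and P.~Terwilliger. The structure of a tridiagonal pair. {\it Linear Algebra Appl.} 429 (2008) 1647--1662; arXiv:0802.1096.

\bibitem{Rosso} M.~Rosso. Quantum groups and quantum shuffles. {\it Invent. Math.} 133 (1998) 399--416.

\bibitem{alt} P.~Terwilliger. The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. {\it J. Math. Phys.} 60 (2019) 071704.

\bibitem{Ter} P.~Terwilliger. Tridiagonal pairs, alternating elements, and distance-regular graphs. {\it J. Combin. Theory Ser. A} 196 (2023) 105724. (Statement numbers refer to the arXiv version.)

\end{thebibliography}
\end{document}
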